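\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newenvironment{enumerate-(a)}{\begin{enumerate}[label={\upshape (\alph*)}, leftmargin=2pc]}{\end{enumerate}}

\newcommand{\Can}{2^{\omega}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\rest}{\upharpoonright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

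\begin{document}

\title[Finite level Borel isomorphism and reducibility]{On the complexity of finite level Borel isomorphism and reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $3 \leq n < \omega$, isomorphism of compact metrizable spaces by bijections preserving the $\bS^0_n$ sets in both directions is a complete $\bS^1_2$ equivalence relation, and that the corresponding embeddability relation is a complete $\bS^1_2$ quasi-order. This determines the exact complexity of Jayne's problem of classifying, up to linear isometry, the Banach spaces of bounded functions of a given finite Baire class $\geq 2$ on compacta. We also show that reducibility by $\bD^0_n$-functions between Borel subsets of the Hilbert cube realizes every $\bS^1_2$ quasi-order, although it is semi-well-ordered from level $\omega$ on. The main tool is a method for realizing any analytic family of countable Scott ideals by a Polish space.
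\end{abstract}

\maketitle

\section{Introduction}

Any two uncountable Polish spaces are Borel isomorphic, but an isomorphism need not respect the individual levels of the Borel hierarchy. The problem of classifying spaces up to isomorphisms which do respect a given level goes back to Jayne~\cite{jayne}, who showed that it amounts to classifying the Banach spaces of bounded functions of a given Baire class up to linear isometry.

As in~\cite{motto}, for $1 \leq \alpha < \omega_1$ let $\D_\alpha(X,Y)$ be the class of \emph{$\bD^0_\alpha$-functions}, i.e.\ of those $f \colon X \to Y$ under which preimages of $\bS^0_\alpha$ sets are $\bS^0_\alpha$. Write $X \simeq_\alpha Y$ if there is a bijection $f \in \D_\alpha(X,Y)$ with $f^{-1} \in \D_\alpha(Y,X)$, and $X \preceq_\alpha Y$ if $X \simeq_\alpha Y'$ for some subspace $Y'$ of $Y$. Thus $\simeq_1$ is homeomorphism, while for $\alpha \geq \omega$ all uncountable Polish spaces are $\simeq_\alpha$-equivalent. By a theorem of Jayne and Rogers~\cite{jayrog}, for countable-dimensional spaces this collapse already occurs at level $3$.

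For the remaining spaces, the finite levels are governed by Lusin's notion of an \emph{$\omega$-decomposable} function, that is, a countable union of continuous partial functions. Motto Ros~\cite{motto} proved that for finite $n$ every $\bD^0_n$-function on an analytic space is $\omega$-decomposable (see also Pawlikowski and Sabok~\cite{pawsab}). Hence for Polish spaces $X \preceq_n Y$ implies that $X$ is \emph{$\sigma$-embeddable} into $Y$ (in symbols, $X \preceq_\sigma Y$), meaning that $X$ is a countable union of subspaces each of which embeds topologically into $Y$. He deduced that the Hilbert cube $Q = [0,1]^\omega$ is not $\simeq_n$-equivalent to $[0,1]$, and asked in~\cite[Question 8.5]{motto} whether the Polish spaces which are not countable-dimensional fall into more than one class. Kihara and Pauly~\cite{kihpau} answered this as follows.

\begin{theorem}[Kihara-Pauly] \label{theorKP}
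There is a family of $2^{\aleph_0}$ compact metrizable $C$-spaces which are pairwise incomparable under $\preceq_\sigma$.
\end{theorem}

This counts the classes, but it leaves the classification problem open, because a relation with continuum many classes may still have very simple complete invariants. Let $K(Q)$ be the Polish space of compact subsets of $Q$.

\begin{question} \label{questmain}
Let $3 \leq n < \omega$. Can compact metrizable spaces be classified up to $\simeq_n$? More precisely, where do $\simeq_n$ and $\preceq_n$ on $K(Q)$ lie with respect to Borel reducibility?
\end{question}

Both relations are $\bS^1_2$ (Lemma~\ref{lemmaupper}). Our main result says that they are as complicated as this bound allows.

\begin{theorem} \label{theorA}
Let $R$ be a $\bS^1_2$ quasi-order on $\Can$. There is a Borel map $a \mapsto K_a$ from $\Can$ to $K(Q)$ such that for all $a,b \in \Can$:
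\begin{enumerate-(a)}
\item if $a \mathrel{R} b$, then $K_a \preceq_3 K_b$;
\item if $a \mathrel{R} b$ and $b \mathrel{R} a$, then $K_a \simeq_3 K_b$;
\item if $K_a \preceq_\sigma K_b$, then $a \mathrel{R} b$.
\end{enumerate-(a)}
Moreover, the $K_a$ can be taken to be $C$-spaces which are $\sigma$-embeddable into any prescribed strongly infinite-dimensional compactum.
\end{theorem}

Call a $\bS^1_2$ quasi-order (respectively, equivalence relation) \emph{complete} if every $\bS^1_2$ quasi-order (respectively, equivalence relation) on a Polish space is Borel reducible to it.

\begin{corollary} \label{corA}
For every $3 \leq n < \omega$, the relation $\simeq_n$ on $K(Q)$ is a complete $\bS^1_2$ equivalence relation, and $\preceq_n$ and $\preceq_\sigma$ are complete $\bS^1_2$ quasi-orders.
\end{corollary}

So the first part of Question~\ref{questmain} has a negative answer, even if one allows the classes of an arbitrary analytic equivalence relation as invariants. For comparison, homeomorphism on $K(Q)$ is Borel bireducible with an orbit equivalence relation~\cite{zielinski}. Theorem~\ref{theorKP} is the case of Theorem~\ref{theorA} in which $R$ is equality. Other choices of $R$ show that the real line, $\mathcal{P}(\omega)/\mathrm{Fin}$, and the degrees of constructibility all embed into the order of $\sigma$-embeddability types of compacta.

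The classes $\D_\alpha$ are also used to compare subsets of a fixed Polish space $X$. For $A,B \subseteq X$, write $A \leq_\alpha B$ if $A = f^{-1}(B)$ for some $f \in \D_\alpha(X,X)$. On Borel sets, $\leq_\alpha$ is \emph{semi-well-ordered} (well-founded, with antichains of size at most two) if $\alpha \geq \omega$, and also if $\alpha \geq 3$ and $X$ is countable-dimensional~\cite{motamenable, motschsel}. For $\alpha = 1$ there are infinite antichains in every Polish space of positive dimension~\cite{schlicht}, but in countable-dimensional spaces they disappear at level $3$. On the Hilbert cube no finite level removes them.

\begin{theorem} \label{theorB}
Let $X$ be a Polish space containing a strongly infinite-dimensional compactum, e.g.\ $X = Q$. For every $\bS^1_2$ quasi-order $R$ on $\Can$ there is a Borel set $A \subseteq \Can \times X$ whose sections satisfy
\[
a \mathrel{R} b \iff A_a \leq_n A_b
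\]
for all $a,b \in \Can$ and all $3 \leq n < \omega$.
\end{theorem}

This is again optimal, since every quasi-order of this form is $\bS^1_2$.

Both proofs go through the Turing ideal $I(x)$ generated by the coordinates of a point $x \in Q$. In Section~\ref{secrealization} we show that every analytic family of countable Scott ideals is the family of ideals of a $G_\delta$ set of suitable fixed points (Theorem~\ref{theorrealization}). The same construction turns Borel properties of ideals, of arbitrarily high rank, into $\bS^0_3$ properties of points (Proposition~\ref{propN}).

In Section~\ref{seccone} we show that every $\bS^1_2$ quasi-order is represented by inclusion on a cone between Borel families of ideals. Sections~\ref{secisomorphism} and~\ref{secreducibility} combine these results to prove Theorems~\ref{theorA} and~\ref{theorB}. Section~\ref{secBanach} gives the application to Banach spaces and lists what remains open, in particular the level $n = 2$.

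\begin{remark}
Several ingredients come from earlier work. The fixed points of Lemma~\ref{lemmafix} were introduced by Miller~\cite{miller} to obtain non-total continuous degrees, and he proved that each single countable Scott ideal is the set of reals below such a degree. Lemma~\ref{lemmaabsorb} collects known properties of these points; its part~(b) is a form of the almost totality of continuous degrees~\cite{aims}. The idea of using the ideals realized in a space as an invariant for $\preceq_\sigma$ is due to Kihara and Pauly~\cite{kihpau}. The passage from Polish spaces to compacta is the one used by Pol~\cite{pol}. What we add is the uniform bound in Lemma~\ref{lemmafree}, the resulting $G_\delta$ realization, and the coding of Section~\ref{seccone}.
\end{remark}

\section{Preliminaries and notation}

All spaces are separable and metrizable. We follow~\cite{kec} for descriptive set theory, \cite{engelking} for dimension theory, and~\cite{odifreddi} for computability theory.

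\subsection{Dimension}

A space is \emph{countable-dimensional} if it is a countable union of zero-dimensional subspaces. For Polish spaces this is the same as having topological dimension $\neq \infty$ in the sense of~\cite{motto}. A space is a \emph{$C$-space} if for every sequence $(\mathcal{U}_n)_{n \in \omega}$ of open covers there are disjoint open families $\mathcal{V}_n$ refining $\mathcal{U}_n$ such that $\bigcup_n \mathcal{V}_n$ is a cover.

A closed set \emph{separates} $A$ from $B$ if its complement is the union of two disjoint open sets containing $A$ and $B$, respectively. A compactum is \emph{strongly infinite-dimensional} if it has an \emph{essential sequence}, i.e.\ a sequence $(A_e,B_e)_{e \in \omega}$ of pairs of disjoint closed sets such that $\bigcap_e L_e \neq \emptyset$ whenever each $L_e$ is a closed set separating $A_e$ from $B_e$. The pairs of opposite faces of $Q$ form such a sequence.

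\begin{fact}[Lelek~\cite{lelek}] \label{factlelek}
Every Polish space $Y$ has a metrizable compactification $\widehat{Y}$ such that $\widehat{Y} \setminus Y$ is countable-dimensional.
\end{fact}

\subsection{Finite level Borel functions}

The classes $\D_n$ contain the continuous functions and are closed under restriction and composition. They are also closed under \emph{pasting}: if the domain of $f$ is partitioned into countably many $\bS^0_n$ sets on each of which $f$ is a $\bD^0_n$-function, then $f$ is a $\bD^0_n$-function. Recall that every $\bS^0_3$ set is a countable disjoint union of $G_\delta$ sets.

\begin{fact} \label{factknown}
\begin{enumerate-(a)}
\item (\cite[Lemma 5.8]{motto}) If $X$ is analytic and $n$ is finite, then every $f \in \D_n(X,Y)$ is $\omega$-decomposable.
\item (\cite[Theorem 8.1]{jayrog}, see also~\cite{motschsel}) If $X$ is an uncountable countable-dimensional Polish space, then $X \simeq_3 \Can$.
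\end{enumerate-(a)}
\end{fact}

If $f$ witnesses $X \preceq_n Y$ for Polish $X$ and $Y$, then its range is Borel, so (a) applies to both $f$ and $f^{-1}$. Intersecting the pieces of the two decompositions gives $X \preceq_\sigma Y$. Part~(b) extends to uncountable countable-dimensional $\bS^0_3$ subsets of Polish spaces, because by pasting such a set is $\simeq_3$-equivalent to the topological sum of the pieces of a countable $G_\delta$ partition.

\begin{lemma} \label{lemmaupper}
Let $1 \leq n < \omega$. The relations $\simeq_n$, $\preceq_n$ and $\preceq_\sigma$ on $K(Q)$ are $\bS^1_2$. So is $\{ (a,b) \mid A_a \leq_n A_b \}$ for every Polish $X$ and Borel $A \subseteq \Can \times X$.
\end{lemma}

\begin{proof}
Each relation asserts the existence of a Borel code for the graph of a suitable function, or of a sequence of such codes. It suffices to check that the requirements on the codes are $\bP^1_1$. For being a function, an injection or a bijection between the given spaces, this follows from the unicity theorem~\cite[Theorem 18.11]{kec}, and for being a reduction it is clear.

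A Borel function $f$ is a $\bD^0_n$-function if and only if for every $\bS^0_n$ set $S$, some $\bS^0_n$ set contains $f^{-1}(S)$ and misses the preimage of the complement of $S$. By Louveau's separation theorem~\cite{louveau}, if such a set exists then it has a code hyperarithmetic in the parameters. Hence this condition is $\bP^1_1$, and the same applies to $f^{-1}$.

For $\preceq_\sigma$, Lavrentiev's theorem allows us to use embeddings with $G_\delta$ domains. That these domains cover the space, and that the maps preserve and reflect convergence of sequences, are $\bP^1_1$ conditions.
\end{proof}

Thus Corollary~\ref{corA} follows from Theorem~\ref{theorA}.

\subsection{Turing ideals}

Elements of $\Can$ are called \emph{reals} and are identified with subsets of $\omega$. We write $=^*$ for equality modulo finite sets. Let $\val \colon \Can \to [0,1]$ send a real to the number with that binary expansion. The Turing degree of the number $\val(r)$ is that of $r$.

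An \emph{ideal} is a nonempty countable set of reals closed under $\oplus$ and downward closed under $\leq_T$. It is a \emph{Scott ideal} if every infinite binary tree in it has a branch in it, and a \emph{jump ideal} if it is closed under the Turing jump. Jump ideals are Scott ideals. For $x = (x_j)_{j \in \omega} \in Q$ put
\[
I(x) = \{ r \in \Can \mid r \leq_T x_0 \oplus \dots \oplus x_m \text{ for some } m \}.
\]

An \emph{enumeration} of an ideal is a sequence $\vec{r} = (r_k)_{k \in \omega}$ whose range is exactly that ideal. A family $\cS$ of ideals is Borel, or analytic, if the set of all enumerations of its members is. Similarly, $(\cS_b)_{b \in \Can}$ is a \emph{Borel system} if the set of pairs $(b,\vec{r})$ such that $\vec{r}$ enumerates a member of $\cS_b$ is Borel. We write $\cS \subseteq_c \cS'$, and say that $\cS$ is included in $\cS'$ \emph{on a cone}, if there is a real $z$ such that every $I \in \cS$ with $z \in I$ belongs to $\cS'$.

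\subsection{Computable partial functions}

An \emph{axiom} is a pair $(U,J)$, where $U$ is a basic open subset of $Q$ with rational data and $J \subseteq [0,1]$ is a closed rational interval, possibly degenerate. It \emph{applies} to $x$ if $x \in U$. A set $W$ of axioms defines a partial function $\Psi_W$ from $Q$ to $[0,1]$: we set $\Psi_W(x) = t$ if the intervals of the axioms in $W$ which apply to $x$ all contain $t$, and include arbitrarily short ones. Write $\Psi_e$ for $\Psi_W$ when $W$ is the $e$-th c.e.\ set of axioms.

A partial function is \emph{$z$-computable} if it is a restriction of $\Psi_W$ for some $W$ which is c.e.\ in $z$. A partial function into $Q$ is $z$-computable if its coordinates are so uniformly. We regard $\Can$ as the subset $\{0,1\}^\omega$ of $Q$. These functions are closed under composition, uniformly in the indices, and every continuous partial function is $z$-computable for some $z$.

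We use two consequences of compactness. Emptiness of a subset of $Q$ which is effectively closed in $z$ is a $z$-c.e.\ property of its index. If such a set is nonempty and $z$ belongs to a Scott ideal $I$, then it has a point computable from a member of $I$.

Let $t \in \mathbb{R}$, and let $y$ be a point of $Q$ or of $[0,1]^m$ with no coordinate in $t + \QQ$. Its \emph{cut} is the real
\[
\rho_t(y) = \{ (j,q) \mid q \in \QQ \text{ and } y_j < t+q \}.
\]
The partial function $\rho_t$ is $t$-computable, and $y$ is uniformly computable from $\rho_t(y)$ and $t$. Since the sets $i\sqrt{2} + \QQ$ are pairwise disjoint,
\begin{equation} \tag{$*$} \label{eqcut}
\text{for every } p \in [0,1]^m \text{ there is } i \leq m \text{ such that } \rho_{i\sqrt{2}}(p) \text{ is defined.}
\end{equation}
Finally, for $z \in \Can$ let
\[
H_z = \{ y \in Q \mid y_j \in \val(z) + \QQ \text{ for some } j \}.
\]
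Then $H_z$ is $F_\sigma$, its complement is zero-dimensional, and $z \in I(y)$ for all $y \in H_z$.

\section{Realizing families of ideals by Polish spaces} \label{secrealization}

For the rest of the paper fix a strongly infinite-dimensional compactum $\Omega$, with essential sequence $(A_e,B_e)_{e \in \omega}$. Take continuous functions $\Omega \to [0,1]$ equal to $0$ on $A_e$ and to $1$ on $B_e$, and interleave them with the coordinates of an embedding into $Q$. We may then assume that $\Omega \subseteq Q$, with $x_{2e} = 0$ on $A_e$ and $x_{2e} = 1$ on $B_e$. It follows that for any continuous functions $l_e \colon \Omega \to [0,1]$,
\begin{equation} \tag{$\dagger$} \label{eqfixed}
\text{there is } x \in \Omega \text{ such that } x_{2e} = l_e(x) \text{ for all } e.
\end{equation}
Indeed, for $0 < \varepsilon < 1/2$ the set $\{ x \in \Omega \mid x_{2e} = \varepsilon + (1-2\varepsilon) l_e(x) \}$ separates $A_e$ from $B_e$. These sets therefore have a common point, and we take an accumulation point of such points as $\varepsilon \to 0$.

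From now on, \emph{all notions of computability theory are relativized to a fixed oracle in which $\Omega$ is effectively closed}. For $\Omega = Q$ no oracle is needed.

The first two lemmas are essentially known~\cite{miller, aims}. We include proofs of the versions we need.

\begin{lemma} \label{lemmafix}
There is a nonempty effectively closed set $\Fix \subseteq \Omega$ such that $x_{2e} = \Psi_e(x)$ whenever $x \in \Fix$ and $\Psi_e(x)$ is defined.
\end{lemma}

\begin{proof}
Fix $e$, and add the axiom $(Q,[0,1])$ to the $e$-th c.e.\ set of axioms. To each axiom $(U,J)$ in this set and each $k \in \omega$ associate the pair $(\lambda,J)$, where $\lambda(x) = \min \{ 1, k \cdot \operatorname{dist}(x, Q \setminus U) \}$, or $\lambda = 1$ if $U = Q$. List these pairs effectively as $(\lambda_s, [\alpha_s,\beta_s])_{s \in \omega}$.

Define computable functions $l^e_s \leq h^e_s$ on $Q$ as follows. Let $l^e_0 = 0$ and $h^e_0 = 1$. Given $x$, let $\pi$ be the nearest point retraction of $[0,1]$ onto $[l^e_s(x), h^e_s(x)]$, and put
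\begin{align*}
l^e_{s+1}(x) &= (1-\lambda_s(x)) \, l^e_s(x) + \lambda_s(x) \, \pi(\alpha_s), \\
h^e_{s+1}(x) &= (1-\lambda_s(x)) \, h^e_s(x) + \lambda_s(x) \, \pi(\beta_s).
\end{align*}
The intervals $[l^e_s(x), h^e_s(x)]$ are nonempty and decrease with $s$. If $\Psi_e(x) = t$, then by induction they all contain $t$, because $\lambda_s(x) > 0$ implies $\alpha_s \leq t \leq \beta_s$. Their lengths then tend to $0$, because $\lambda_s(x) = 1$ for pairs with $\beta_s - \alpha_s$ arbitrarily small.

Let $\Fix$ be the set of all $x \in \Omega$ such that $l^e_s(x) \leq x_{2e} \leq h^e_s(x)$ for all $e$ and $s$. It is effectively closed and has the required property. For each $s$, \eqref{eqfixed} gives a point with $x_{2e} = l^e_s(x)$ for all $e$, and this point satisfies all the inequalities up to stage $s$. So $\Fix \neq \emptyset$ by compactness.
\end{proof}

\begin{lemma} \label{lemmaabsorb}
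Let $x \in \Fix$ and $z \in I(x)$, and let $y = f(x)$ for a $z$-computable partial function $f$ from $Q$ to $Q$.
\begin{enumerate-(a)}
\item Every coordinate of $y$ is a coordinate of $x$. If $y \in \Can$, then $y \in I(x)$.
\item Either $I(y) = I(x)$, or $y$ is computable from a member of $I(x)$.
\item The point $x$ is not computable from any member of $I(x)$.
\end{enumerate-(a)}
\end{lemma}

\begin{proof}
(a) By~\eqref{eqcut}, $z$ is computable from $\rho_{i\sqrt{2}}(x \rest m)$ for some $m$ and $i$. So $z$, and hence each $y_j$, is the value at $x$ of a computable partial function. Therefore $y_j = \Psi_e(x) = x_{2e}$ for some $e$. If $y \in \Can$, apply this to the number $\sum_j 2 y_j 3^{-j-1}$, which computes $y$.

(b) By (a), $I(y) \subseteq I(x)$. Suppose that $r \in I(x) \setminus I(y)$. Then $y \notin H_r$, so $\rho = \rho_{\val(r)}(y)$ is defined. It is the value at $x$ of a $(z \oplus r)$-computable function, so $\rho \in I(x)$ by (a). Finally, $\rho \oplus r$ computes $y$.

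(c) If $r \in I(x)$ computes $x$, then by diagonalization $r$ computes a number $t \in [0,1]$ different from every $x_j$. This contradicts (a), applied to a constant function.
\end{proof}

The next lemma is a self-referential argument of the G\"odel-Rosser type. What matters is that the bound $m^+$ does not depend on $p$. For $p \in [0,1]^m$, let $\Fix_p = \{ x \in \Fix \mid x \rest m = p \}$.

\begin{lemma} \label{lemmafree}
For every $m$ there is $m^+ > m$ with the following property. For every $p \in [0,1]^m$ with $\Fix_p \neq \emptyset$ there is $n < m^+$ such that $\{ x_n \mid x \in \Fix_p \} = [0,1]$.
\end{lemma}

\begin{proof}
Let $i \leq m$ and $e \in \omega$. Whenever $\rho_{i\sqrt{2}}(p)$ is defined, the set
\[
\{ q \in \QQ \cap [0,1] \mid \text{no } y \in \Fix_p \text{ has } y_{2e} = q \}
\]
is c.e.\ in $\rho_{i\sqrt{2}}(p)$, uniformly in $p$ and $e$. Let $F_{i,e}(x)$ be the first rational enumerated into this set for $p = x \rest m$, if there is one. This is a computable partial function, uniformly in $e$. By the recursion theorem there is $e_i$ such that $\Psi_{e_i}$ extends $F_{i,e_i}$. Take $m^+$ larger than $m$ and than $2e_0, \dots, 2e_m$.

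Now let $\Fix_p \neq \emptyset$, choose $i$ by~\eqref{eqcut}, and put $n = 2e_i$. Suppose that the $n$-th coordinate omits some rational value in $[0,1]$ on $\Fix_p$, and pick $x \in \Fix_p$. Then $F_{i,e_i}(x)$ is defined and is an omitted value. But $x_n = \Psi_{e_i}(x) = F_{i,e_i}(x)$, a contradiction. So the compact set $\{ x_n \mid x \in \Fix_p \}$ contains $\QQ \cap [0,1]$, and thus equals $[0,1]$.
\end{proof}

Put $m_0 = 0$ and $m_{s+1} = m_s^+$. Let $\mathrm{Seq}$ be the topological sum of the spaces $(\Can \times \omega)^l$ for $l \geq 1$. Fix a topological embedding $c \colon \mathrm{Seq} \to [0,1]$ such that $c(\sigma)$ is Turing equivalent to the join of the reals occurring in $\sigma$. For instance, send $(r_k,\alpha_k)_{k<l}$ to the point of the middle-third Cantor set corresponding to $0^j 1^\frown (r_0 \oplus \dots \oplus r_{l-1})$, where $j$ codes $(\alpha_k)_{k<l}$. The range of $c$ is $G_\delta$, since $\mathrm{Seq}$ is Polish.

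\begin{definition}
A point $x \in \Fix$ \emph{traces} $\zeta = (r_k,\alpha_k)_{k \in \omega} \in (\Can \times \omega)^\omega$ if for every $s$ there are $n < m_{s+1}$ and $l > s$ such that
\[
x_n = c(\zeta \rest l) \quad \text{and} \quad \{ x_j \mid j < m_s \} \subseteq \{ \val(r_k) \mid k < l \}.
\]
\end{definition}

In this situation every $r_k$ is computable from a coordinate of $x$, and every coordinate of $x$ is computable from some $r_k$. So $I(x)$ is the ideal generated by the $r_k$.

\begin{lemma} \label{lemmatrace}
If $(r_k)_{k \in \omega}$ enumerates a Scott ideal, then every $\zeta = (r_k,\alpha_k)_{k \in \omega}$ is traced by some $x \in \Fix$. For enumerations of jump ideals, $x$ can be chosen as a Borel function of $\zeta$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal. We construct $p_s \in [0,1]^{m_s}$, each extending the previous one, such that $\Fix_{p_s} \neq \emptyset$ and all coordinates of $p_s$ lie in $\val(I)$. Start with the empty sequence. Given $p_s$, let $l > s$ be least such that all coordinates of $p_s$ are among the $\val(r_k)$ with $k < l$. By Lemma~\ref{lemmafree}, there is a least $n < m_{s+1}$ such that
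\[
F = \{ x \in \Fix_{p_s} \mid x_n = c(\zeta \rest l) \}
\]
is nonempty. This set is effectively closed in a member of $I$, so it has a point $y$ computable from a member of $I$. Put $p_{s+1} = y \rest m_{s+1}$. Then $x = \bigcup_s p_s$ belongs to the closed set $\Fix$ and traces $\zeta$.

If $I$ is a jump ideal, let $p_{s+1}$ instead be the lexicographically least point of the compact set $\{ y \rest m_{s+1} \mid y \in F \}$. This point is arithmetic in a member of $I$, and now all choices depend on $\zeta$ in a Borel way.
\end{proof}

Tracing some member of a closed set is on its face an analytic condition. The bounds $m_s$ make it $G_\delta$.

\begin{lemma} \label{lemmaGdelta}
If $Z \subseteq \Can \times (\Can \times \omega)^\omega$ is closed, then the set
\[
G(Z) = \{ (b,x) \in \Can \times \Fix \mid x \text{ traces some } \zeta \text{ with } (b,\zeta) \in Z \}
\]
is $G_\delta$.
\end{lemma}

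\begin{proof}
Let $T$ be the closure in $\Can \times \mathrm{Seq}$ of $\{ (b, \zeta \rest l) \mid (b,\zeta) \in Z, \ l \geq 1 \}$. Since $Z$ is closed, $(b,\zeta) \in Z$ as soon as $(b, \zeta \rest l) \in T$ for infinitely many $l$.

For a tuple $\vec{n} = (n_0, \dots, n_t)$ with $n_s < m_{s+1}$, let $G_{\vec{n}}$ be the set of all $(b,x) \in \Can \times \Fix$ such that each $x_{n_s}$ is in the range of $c$, and the sequences $\sigma_s = c^{-1}(x_{n_s})$ satisfy the following conditions for all $s,s' \leq t$:
\begin{itemize}
\item $(b,\sigma_s) \in T$, and $\sigma_s$ has length greater than $s$;
\item one of $\sigma_s$ and $\sigma_{s'}$ extends the other;
\item each $x_j$ with $j < m_s$ equals $\val(r)$ for some real $r$ occurring in $\sigma_s$.
\end{itemize}
These conditions are closed in $(b,x,\sigma_0,\dots,\sigma_t)$, and $c^{-1}$ is continuous on a $G_\delta$ set. Hence $G_{\vec{n}}$ is $G_\delta$. For each $t$ there are only finitely many tuples $\vec{n}$, so
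\[
G = \bigcap_{t \in \omega} \ \bigcup_{\vec{n} = (n_0,\dots,n_t)} G_{\vec{n}}
\]
is $G_\delta$ as well. Clearly $G(Z) \subseteq G$.

Conversely, if $(b,x) \in G$, then the tuples $\vec{n}$ with $(b,x) \in G_{\vec{n}}$ form an infinite finitely branching tree. By K\"onig's lemma it has a branch $(n_s)_{s \in \omega}$. The union $\zeta$ of the sequences $c^{-1}(x_{n_s})$ is traced by $x$ and satisfies $(b,\zeta) \in Z$.
\end{proof}

In particular, for every closed $Z \subseteq (\Can \times \omega)^\omega$ the set $N(Z)$ of points of $\Fix$ which trace a member of $Z$ is $G_\delta$. This extends Miller's realization theorem from single ideals to families.

\begin{theorem} \label{theorrealization}
For every analytic family $\cS$ of Scott ideals there is a $G_\delta$ set $N \subseteq \Fix$ such that $\{ I(x) \mid x \in N \} = \cS$.
\end{theorem}

\begin{proof}
The set of enumerations of members of $\cS$ is the projection of a closed set $Z \subseteq (\Can)^\omega \times \omega^\omega$. Take $N = N(Z)$ and apply Lemma~\ref{lemmatrace}.
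\end{proof}

To obtain embeddings between the resulting spaces, we need to realize all the families of a Borel system inside one Polish space.

\begin{proposition} \label{propN}
Let $(\cS_b)_{b \in \Can}$ be a Borel system of families of jump ideals. There is a $G_\delta$ set $N \subseteq \Fix$ such that:
\begin{enumerate-(a)}
\item $I(x)$ is a jump ideal for every $x \in N$;
\item there is a Borel map which assigns to each enumeration of a jump ideal $I$ a point $x \in N$ with $I(x) = I$;
\item the following two subsets of $\Can \times Q$ are $\bS^0_3$:
\begin{align*}
N^+ &= \{ (b,x) \mid x \in N, \ b \in I(x), \ I(x) \in \cS_b \}, \\
N^- &= \{ (b,x) \mid x \in N, \ b \in I(x), \ I(x) \notin \cS_b \};
\end{align*}
\item every compact subset of $N$ is zero-dimensional.
\end{enumerate-(a)}
\end{proposition}

\begin{proof}
Consider the Borel set of all pairs $(\vec{r},\tau)$ such that $\vec{r}$ enumerates a jump ideal $I$ and $\tau = \{ k \mid I \in \cS_{r_k} \}$. By~\cite[Theorem 13.7]{kec}, it is the injective projection of a closed set of triples $(\vec{r},\tau,\gamma)$ with $\gamma \in \omega^\omega$. Setting $\alpha_k = 2\gamma(k) + \tau(k)$, we view this closed set as a set $Z \subseteq (\Can \times \omega)^\omega$. Each enumeration $\vec{r}$ of a jump ideal $I$ extends to a unique $\zeta = (r_k,\alpha_k)_{k \in \omega} \in Z$, which is a Borel function of $\vec{r}$. Moreover, $\alpha_k$ is odd exactly when $I \in \cS_{r_k}$.

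Let $N = N(Z)$. Then (a) is clear, and (b) follows from Lemma~\ref{lemmatrace}.

For (c), let $Z_k$ be the closed set of all $(b,\zeta) \in \Can \times Z$ such that $r_k = b$ and $\alpha_k$ is odd. If $x$ traces $\zeta \in Z$, then the reals of $\zeta$ enumerate $I(x)$. Hence $N^+ = \bigcup_k G(Z_k)$, which is $\bS^0_3$ by Lemma~\ref{lemmaGdelta}. For $N^-$, replace ``odd'' by ``even''.

For (d), let $F \subseteq N$ be compact, and choose $z$ in which $F$ is effectively closed. It suffices to show that $F \cap H_z = \emptyset$. Otherwise some set $\{ x \in F \mid x_j = \val(z) + q \}$ with $q \in \QQ$ is nonempty. By the low basis theorem~\cite{jocsoa}, it has a point $x$ computable from some $r \geq_T z$ with $r' \equiv_T z'$. Then $z \in I(x)$ but $z' \notin I(x)$, contradicting (a).
\end{proof}

\section{Inclusion on a cone} \label{seccone}

In this section we represent an arbitrary $\bS^1_2$ quasi-order by $\subseteq_c$. For this we code a real into an ideal so that, up to finite differences, it can be read from any sufficiently large member of the ideal.

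Let $\Ar(r)$ be the jump ideal of all reals arithmetic in $r$. Denote the iterates of the $\omega$-jump by $r^{[0]} = r$ and $r^{[n+1]} = (r^{[n]})^{(\omega)}$. A real is \emph{generic over $h$} if it is Cohen generic for arithmetic relative to $h$. We use the following standard properties of this forcing, see~\cite{feferman, odifreddi}.

\begin{fact} \label{factgeneric}
For every $h$, some real generic over $h$ is computable from $h^{(\omega)}$, uniformly in $h$. If $g$ is generic over $h$, then:
\begin{enumerate-(a)}
\item $g \notin \Ar(h)$, and $(h \oplus g)^{(\omega)} \equiv_T h^{(\omega)} \oplus g$;
\item if $g_1$ is generic over $h \oplus g$, then $g \oplus g_1$ is generic over $h$;
\item if $q \leq_T h$, then $\Ar(q \oplus g) \cap \Ar(h) = \Ar(q)$.
\end{enumerate-(a)}
\end{fact}

To see (c), suppose that $\varphi(n,q,g)$ defines a real $r \in \Ar(h)$. Some initial segment of $g$ forces this. Then $n \in r$ if and only if some extension of that segment forces $\varphi(n,q,\dot{g})$, and this condition is arithmetic in $q$.

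\begin{definition}
The \emph{pattern} of an ideal $I$ over $r \in I$ is the set
\[
P(I,r) = \{ n \in \omega \mid I \cap \Ar(r^{[n+1]}) \neq I \cap \Ar(r^{[n]}) \}.
\]
\end{definition}

For $z \in \Can$, let $M_z$ be the countable set $\bigcup_n \Ar(z^{[n]})$.

\begin{lemma} \label{lemmapattern}
For all $z \in \Can$ and $P \subseteq \omega$ there is a jump ideal $I = I[z,P]$ such that:
\begin{enumerate-(a)}
\item $z \in I \subseteq M_z$ and $P(I,z) = P$;
\item $P(I,r) =^* P$ for every $r \in I$ with $z \leq_T r$.
\end{enumerate-(a)}
An enumeration of $I[z,P]$ can be chosen as a Borel function of $(z,P)$.
\end{lemma}

\begin{proof}
Let $z_n = z^{[n]}$, and let $g_n \leq_T z_{n+1}$ be the real generic over $z_n$ given by Fact~\ref{factgeneric}. Let $q_n$ be the join of $z$ and of the $g_m$ with $m \in P$ and $m < n$, so that $q_n \leq_T z_n$. Put $I = \bigcup_n \Ar(q_n)$. This is a jump ideal with $z \in I \subseteq M_z$, and the claim about enumerations is clear.

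By Fact~\ref{factgeneric}(c), $\Ar(q_{m+1}) \cap \Ar(z_m) = \Ar(q_m)$ for all $m$. So a member of $\Ar(z_n)$ which lies in $\Ar(q_{m+1})$ for some $m \geq n$ also lies in $\Ar(q_m)$. By downward induction,
\[
I \cap \Ar(z_n) = \Ar(q_n) \quad \text{for all } n.
\]
Since $g_n \notin \Ar(z_n)$, we have $\Ar(q_{n+1}) \neq \Ar(q_n)$ exactly when $n \in P$. This proves~(a).

For (b), suppose that $z \leq_T r \in \Ar(q_k)$, where $k \geq 1$. For $n < k$, the real $g_n \oplus \dots \oplus g_{k-1}$ is generic over $z_n$ by Fact~\ref{factgeneric}(b). So Fact~\ref{factgeneric}(a) gives
\[
(z_n \oplus g_n \oplus \dots \oplus g_{k-1})^{(\omega)} \equiv_T z_{n+1} \oplus g_{n+1} \oplus \dots \oplus g_{k-1}.
\]
Starting from $q_k \leq_T z_0 \oplus g_0 \oplus \dots \oplus g_{k-1}$, we get $q_k^{[k]} \leq_T z_k$. Hence for all $n \geq k$,
\[
z_n \leq_T r^{[n]} \leq_T q_k^{[n]} \leq_T z_n.
\]
Thus $P(I,r)$ and $P(I,z)$ agree from $k$ on.
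\end{proof}

Write each $P \subseteq \omega$ as a join of three parts, $P = P^0 \oplus P^1 \oplus P^2$. The first part will carry a point of the quasi-order, and the second will carry refutations of false witnesses. The third is used only in Section~\ref{secreducibility}. For $a \in \Can$, let $\tilde{a} \subseteq \omega$ be the set of codes of the initial segments of $a$. Note that $\tilde{a} =^* \tilde{b}$ implies $a = b$.

\begin{theorem} \label{theorcone}
For every $\bS^1_2$ quasi-order $R$ on $\Can$ there is a Borel system $(\cS_b)_{b \in \Can}$ of families of jump ideals such that:
\begin{enumerate-(a)}
\item if $a \mathrel{R} b$, then $\cS_a \subseteq_c \cS_b$;
\item if $a \mathrel{R} b$ fails, then for every $z \geq_T a$ there is $u \in \Can$ such that
\[
I[z, \tilde{a} \oplus u \oplus v] \in \cS_a \setminus \cS_b \quad \text{for all } v \in \Can.
\]
\end{enumerate-(a)}
In particular, $a \mathrel{R} b$ if and only if $\cS_a \subseteq_c \cS_b$.
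\end{theorem}

\begin{proof}
Fix a Borel set $B \subseteq (\Can)^4$ such that
\[
a \mathrel{R} b \iff \exists w \, \forall t \ (a,b,w,t) \in B.
\]
Let $I$ be a jump ideal. Call $a \in I$ a \emph{label} of $I$ if there is $z \in I$ such that $P(I,r)^0 =^* \tilde{a}$ for all $r \in I$ with $r \geq_T z$. Since $I$ is closed under joins, it has at most one label.

Let $U(I)$ be the countable set of reals which are computable from $P(I,r)$ for some $r \in I$. For $a,b \in I$, put
\[
a \mathrel{R_I} b \iff \exists w \in I \ \forall t \in U(I) \ (a,b,w,t) \in B.
\]
Let $I \in \cS_b$ if and only if there are $m \geq 0$ and $a_0, \dots, a_m \in I$ such that $a_0$ is the label of $I$, $a_m = b$, and $a_i \mathrel{R_I} a_{i+1}$ for all $i < m$. The patterns $P(I,r_k)$ are Borel functions of an enumeration $\vec{r}$ of $I$, and every quantifier in this definition ranges over a countable set enumerated in a Borel way from $\vec{r}$. So $(\cS_b)_{b \in \Can}$ is a Borel system.

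(a) Let $w$ witness $a \mathrel{R} b$. If $a \oplus b \oplus w \in I$, then $a \mathrel{R_I} b$, and hence $I \in \cS_a$ implies $I \in \cS_b$.

(b) For each triple $(a',b',w) \in M_z^3$ such that $a' \mathrel{R} b'$ fails, pick $t$ with $(a',b',w,t) \notin B$. As $M_z$ is countable, some real $u$ computes all the chosen reals $t$. Let $v$ be arbitrary, and let $I = I[z, \tilde{a} \oplus u \oplus v]$.

By Lemma~\ref{lemmapattern}(b), $a$ is the label of $I$, so $I \in \cS_a$. By Lemma~\ref{lemmapattern}(a), $I \subseteq M_z$ and $u \leq_T P(I,z)$. Thus all the chosen reals $t$ lie in $U(I)$, which gives $R_I \subseteq R$. Since $R$ is a quasi-order, $I \in \cS_b$ would imply $a \mathrel{R} b$.
\end{proof}

\section{Isomorphism and embeddability of compacta} \label{secisomorphism}

Theorem~\ref{theorA} follows at once from Theorem~\ref{theorcone} and the following transfer theorem.

\begin{theorem} \label{theortransfer}
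Let $(\cS_b)_{b \in \Can}$ be a Borel system of families of jump ideals. There is a Borel map $b \mapsto K_b$ from $\Can$ to $K(Q)$ such that each $K_b$ is a $C$-space with $K_b \preceq_\sigma \Omega$, and for all $a,b$ the following are equivalent:
\begin{enumerate-(a)}
\item $\cS_a \subseteq_c \cS_b$;
\item $K_a \preceq_3 K_b$;
\item $K_a \preceq_\sigma K_b$.
\end{enumerate-(a)}
Moreover, if $\cS_a \subseteq_c \cS_b$ and $\cS_b \subseteq_c \cS_a$, then $K_a \simeq_3 K_b$.
\end{theorem}

\begin{proof}
Let $N$ and $N^+$ be as in Proposition~\ref{propN}, and write $N^+_b \subseteq N$ for the section of $N^+$ at $b$. Partition $N^+$ into $G_\delta$ sets $Y_i$ ($i \in \omega$), and let $Y$ be their topological sum. Then $Y$ is Polish, and the map $\pi \colon Y \to \Can$ given by $\pi(b,x) = b$ is continuous. Let $\widehat{Y}$ be given by Fact~\ref{factlelek}, and let $\Gamma$ be the closure of the graph of $\pi$ in $\widehat{Y} \times \Can$. Embed the topological sum $\widehat{Y} \sqcup \Can$ into $Q$, and put
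\[
K_b = \{ y \in \widehat{Y} \mid (y,b) \in \Gamma \} \sqcup \Can.
\]
The map $b \mapsto K_b$ is upper semicontinuous, hence Borel.

By continuity of $\pi$, we have $K_b \cap Y = \pi^{-1}(b)$. This is a $G_\delta$ subset of $K_b$, homeomorphic to the topological sum of the pieces of a countable $G_\delta$ partition of $N^+_b$. The rest of $K_b$ is countable-dimensional. Since $\Omega$ contains both $N^+_b$ and a copy of $\Can$, it follows that $K_b \preceq_\sigma \Omega$.

That $K_b$ is a $C$-space follows by the argument of~\cite{pol}. Any zero-dimensional subspace can be covered by a disjoint open family refining a given open cover. So, given covers $\mathcal{U}_n$, we can cover $K_b \setminus Y$ using the $\mathcal{U}_n$ with $n \geq 1$. What is left is a compact subset of $K_b \cap Y$. It is a finite sum of copies of compact subsets of $N$, so it is zero-dimensional by Proposition~\ref{propN}(d), and we cover it using $\mathcal{U}_0$.

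For $z \in \Can$, let $K^z_b = \{ (b,x) \in K_b \cap Y \mid x \in H_z \}$. This set is $\bD^0_3$ in $K_b$, being relatively $F_\sigma$ in a $G_\delta$ set. We have
\begin{equation} \tag{$\ddagger$} \label{eqsplit}
K^z_b \simeq_3 N^+_b \cap H_z \qquad \text{and} \qquad K_b \setminus K^z_b \simeq_3 \Can.
\end{equation}
The first isomorphism is $(b,x) \mapsto x$, by pasting along the sets $Y_i$. The second holds because $K_b \setminus K^z_b$ is an uncountable $\bS^0_3$ set, which is countable-dimensional since $Q \setminus H_z$ is zero-dimensional.

Assume (a), and let $z \geq_T a \oplus b$ witness it. Since $z \in I(x)$ for all $x \in H_z$, we get $N^+_a \cap H_z \subseteq N^+_b \cap H_z$. Using~\eqref{eqsplit}, map $K^z_a$ into $K^z_b$, and map $K_a \setminus K^z_a$ onto the clopen summand $\Can$ of $K_b$. By pasting, the resulting injection witnesses (b).

If also $\cS_b \subseteq_c \cS_a$, choose $z \geq_T a \oplus b$ witnessing both inclusions. Then $N^+_a \cap H_z = N^+_b \cap H_z$, so~\eqref{eqsplit} and pasting give $K_a \simeq_3 K_b$.

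The implication from (b) to (c) was noted after Fact~\ref{factknown}.

Finally, assume (c). By the description of $K_a$ and $K_b$ above, $N^+_a$ is covered by the domains of countably many homeomorphisms $h_i$, each of which has range contained in $N^+_b$ or in $\Can$. Choose $z \geq_T a$ such that all $h_i$ and $h_i^{-1}$ are $z$-computable. We claim that $z$ witnesses (a).

Let $z \in I \in \cS_a$. By Proposition~\ref{propN}(b) there is $x \in N$ with $I(x) = I$. Then $x \in N^+_a$, so $y = h_i(x)$ is defined for some $i$. If $y$ were computable from a member of $I$, then so would be $x = h_i^{-1}(y)$, contrary to Lemma~\ref{lemmaabsorb}(c). Hence $y \notin \Can$ by Lemma~\ref{lemmaabsorb}(a), and $I(y) = I$ by Lemma~\ref{lemmaabsorb}(b). Therefore $y \in N^+_b$, and $I = I(y) \in \cS_b$.
\end{proof}

\section{Reducibility by finite level Borel functions} \label{secreducibility}

A reduction need not be injective, so it may send $x$ to a point with a smaller ideal. By Lemma~\ref{lemmaabsorb}(b), such a point is computable from a member of $I(x)$. We will arrange that only countably many such points are relevant, and that the set to be reduced is too complicated to be the preimage of a countable set.

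\begin{proof}[Proof of Theorem~\ref{theorB}]
Take for $\Omega$ a strongly infinite-dimensional compactum in $X$, identified with its copy in $Q$. Let $(\cS_b)_{b \in \Can}$ be given by Theorem~\ref{theorcone}, and let $N$, $N^+$, $N^-$ be given by Proposition~\ref{propN}. By Lemma~\ref{lemmapattern} and Proposition~\ref{propN}(b), there is a Borel map $\theta \colon \Can \times \Can \to N$ such that $I(\theta(z,P)) = I[z,P]$. Fix $\xi < \omega_1$ such that $\theta$ is $\bS^0_\xi$-measurable.

Choose a Borel set $V \subseteq \Can$ which is closed under $=^*$ and is not $\bS^0_{\xi+\omega}$. For example, close $\{ \tilde{d} \mid d \in V_0 \}$ under $=^*$, where $V_0$ is any Borel set which is not $\bS^0_{\xi+\omega}$. Let $\mathcal{T}$ be the Borel family of jump ideals $I$ for which there is $z \in I$ such that $P(I,r)^2 \in V$ for all $r \in I$ with $r \geq_T z$. By Lemma~\ref{lemmapattern}(b),
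\[
I[z,P] \in \mathcal{T} \iff P^2 \in V.
\]
The set $A' = \{ (b,x) \in N^+ \mid I(x) \in \mathcal{T} \}$ is Borel, say $\bS^0_\eta$.

If $\Psi_e$ is the constant function $0$, then $x_{2e} = 0$ on $\Fix$, while by~\eqref{eqfixed} this coordinate takes all values on $\Omega$. So $\Omega \setminus \Fix$ is uncountable and open in $\Omega$, and it contains a copy $C$ of $\Can$. Fix a $\bS^0_\eta$-complete set $L \subseteq C$, and put
\[
A = A' \cup (\Can \times L).
\]

Suppose first that $a \mathrel{R} b$, and let $z \geq_T a \oplus b$ witness $\cS_a \subseteq_c \cS_b$. Since $a \in I(x)$ for all $x \in H_z$, the three $\bS^0_3$ sets
\[
(N^+_a \cap H_z) \cup C, \qquad N \setminus H_z, \qquad (N^-_a \cap H_z) \cup (X \setminus (N \cup C))
\]
partition $X$. On the first set $A_a$ and $A_b$ agree, because $N^+_a \cap H_z \subseteq N^+_b$; there let $f$ be the identity. The second set is a zero-dimensional Polish space; there let $f$ be a continuous map into $C$ reducing $A_a$ to $L$. The third set misses $A_a$; there let $f$ be constant, with value in $C \setminus L$. Then $f \in \D_3(X,X)$ and $A_a = f^{-1}(A_b)$. So $A_a \leq_n A_b$ for all $n \geq 3$.

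Suppose now, towards a contradiction, that $a \mathrel{R} b$ fails but $A_a = f^{-1}(A_b)$ for some $f \in \D_n(X,X)$ with $3 \leq n < \omega$. By Fact~\ref{factknown}(a), the restriction of $f$ to $\Omega \cap f^{-1}(\Omega)$ is a countable union of continuous partial functions. Choose $z \geq_T a$ such that all of them are $z$-computable, and such that some homeomorphism $h \colon C \to \Can$ and its inverse are $z$-computable. Let $u$ be given by Theorem~\ref{theorcone}(b). For $v \in \Can$, put
\[
x^v = \theta(z, \tilde{a} \oplus u \oplus v) \qquad \text{and} \qquad I_v = I(x^v).
\]
Then $z \in I_v \subseteq M_z$ and $I_v \in \cS_a \setminus \cS_b$. In particular, $x^v \in A_a$ if and only if $v \in V$.

We claim that if $y = f(x^v)$ belongs to $A_b$, then $y$ is computable from a member of $I_v$. If $y \in C$, then $h(y) \in I_v$ by Lemma~\ref{lemmaabsorb}(a), and $h(y) \oplus z$ computes $y$. Otherwise $I(y) \in \cS_b$, so $I(y) \neq I_v$, and the claim follows from Lemma~\ref{lemmaabsorb}(b).

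Let $E$ be the set of points of $A_b$ which are computable from a member of $M_z$. By the claim,
\[
V = \{ v \in \Can \mid x^v \in f^{-1}(E) \}.
\]
As $E$ is countable, $f^{-1}(E)$ is $\bS^0_n$. The map $v \mapsto x^v$ is $\bS^0_\xi$-measurable, so $V$ is $\bS^0_{\xi+n}$. This contradicts the choice of $V$.
\end{proof}

Taking $R$ to be equality, or the order of the real line, we obtain the following.

\begin{corollary}
For every $3 \leq n < \omega$, the quasi-order $\leq_n$ on the Borel subsets of the Hilbert cube has antichains of size continuum and infinite descending chains. The same holds in every separable infinite-dimensional Banach space.
\end{corollary}

\section{An application to Banach spaces} \label{secBanach}

For a Polish space $X$, let $\mathcal{B}^*_\alpha(X)$ be the Banach algebra of bounded real-valued functions of Baire class $\alpha$ on $X$, with the supremum norm. For $K,L \in K(Q)$, write $K \mathrel{E_\alpha} L$ if $\mathcal{B}^*_\alpha(K)$ and $\mathcal{B}^*_\alpha(L)$ are linearly isometric.

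By the Banach-Stone theorem, $E_0$ is homeomorphism, which is Borel bireducible with a complete orbit equivalence relation~\cite{zielinski}. For $\alpha \geq 1$, Jayne~\cite[Theorem 2]{jayne} proved that $K \mathrel{E_\alpha} L$ if and only if the two algebras are isomorphic as rings, if and only if $K \simeq_{\alpha+1} L$. In particular, for $\alpha \geq \omega$ all uncountable compacta are $E_\alpha$-equivalent. Corollary~\ref{corA} shows that between these two extremes the complexity goes up before it collapses.

\begin{theorem}
For every $2 \leq n < \omega$, linear isometry of the Banach spaces $\mathcal{B}^*_n(K)$, for $K \in K(Q)$, is a complete $\bS^1_2$ equivalence relation. The same holds for their isomorphism as rings.
\end{theorem}

Since there are $\bS^1_2$ equivalence relations which are not $\bP^1_2$, these relations $E_n$ are not Borel reducible to any analytic or coanalytic equivalence relation. For example, they are strictly more complicated than linear isomorphism of separable Banach spaces, which is a complete analytic equivalence relation~\cite{ferlouros}.

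Our isomorphisms and reductions treat the $G_\delta$ set $Q \setminus H_z$ separately, so the method does not reach the class $\D_2$. We have therefore not settled the following case.

\begin{question}
What is the complexity of $\simeq_2$ on $K(Q)$, that is, of linear isometry of the spaces $\mathcal{B}^*_1(K)$?
\end{question}

There is also a gap between the countable-dimensional spaces and those covered by Theorem~\ref{theorB}.

\begin{question}
For which Polish spaces $X$ is $\leq_3$ semi-well-ordered on the Borel subsets of $X$?
\end{question}

\end{document}
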